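\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\tho}{\text{\th}}
\begin{document}

\title{Rigidity of the principal null directions\\ of a rotating charged black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Einstein-Maxwell perturbations of a Kerr-Newman black hole which move the
principal null directions by amounts of first order are determined. It is shown
that, when both rotation and charge are present, the perturbed Weyl scalar
$\Psi_0$ alone fixes the whole coupled positive-spin system, apart from a
stationary part given by one holomorphic function. The perturbations with
$\Psi_0=\Psi_4=0$ form, modulo gauge, a space of exactly eight real dimensions,
which is obtained in closed form. Two of these describe a non-aligned uniform
field. With a cosmological constant, the holomorphic function is absent and the
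dimension is six. The results are local. No symmetry, mode decomposition or
boundary condition is assumed.
\end{abstract}

\section{Introduction}

A repeated principal null direction of a type D space-time is a double root of a
quartic equation. Under a perturbation with parameter $\varepsilon$, the root
$z=0$ is resolved into the pair
\begin{equation}
z=\pm\Bigl(-\frac{\varepsilon\Psi_0^{(1)}}{6\Psi_2}\Bigr)^{1/2}
+\mathcal{O}(\varepsilon).\label{split}
\end{equation}
Here the $\Psi_k$ are the Newman-Penrose (NP) components of the Weyl spinor
\cite{NP}, and the superscript marks the coefficient of $\varepsilon$.

Perj\'es and Vas\'uth \cite{PV} find that the principal null directions of a
perturbed Kerr-Newman black hole can be expanded in integer powers of
$\varepsilon$ only if $\Psi_0^{(1)}=0$. They take the displacement to be finite
otherwise. The square-root law is due to Cherubini et al.\ \cite{CBBP} and to
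Araneda and Dotti \cite{AD}. Ref.\ \cite{PV} ends with a puzzle: when both double
directions are required to have such expansions, nothing seems to remain of the
perturbation but a change of the parameters. To make the question precise, we use

\medskip\noindent\textbf{Definition 1} \textit{A perturbation is regular on an
open set $\mathcal{U}$ if it displaces all four principal null directions by
$\mathcal{O}(\varepsilon)$ at each point of $\mathcal{U}$ where $\Psi_2\neq0$.}
\medskip

Which perturbations are regular? For vacuum perturbations of the Kerr metric, the
answer is contained in a theorem of Wald \cite{Wald}. Up to gauge, those with
$\Psi_0^{(1)}=\Psi_4^{(1)}=0$ are changes of the mass, rotation, NUT and
acceleration parameters. In vacuum, each of these two scalars obeys an equation of
its own. In the presence of charge, $\Psi_0^{(1)}$ is only one of four coupled
fields, which carry the electromagnetic radiation as well \cite{Chandra}. These
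form the positive-spin system, and $\Psi_4^{(1)}$ belongs to a similar
negative-spin system.

Much has recently been learned about the two systems. Hintz \cite{Hintz} separates
them and proves their mode stability at real frequencies. Xu, Sang and Dai
\cite{XSD} and Guo, Wang and Liu \cite{GWL} show, in the course of their proofs of
mode stability, that a mode of nonzero frequency is pure gauge if \emph{all eight}
fields vanish. Hintz announces that, in his setting at real frequencies, this
kernel consists of gauge and parameter variations (see \cite{GWL}). Dias and Santos
\cite{DS} establish a local bijection between the modes modulo gauge and the
solutions of the two systems. They point out that their construction excludes
stationary modes and needs the complete systems rather than $\Psi_0^{(1)}$ or
$\Psi_4^{(1)}$ alone. These results do not decide our question, since regularity
is a condition on only \emph{two} of the eight fields.

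It is the aim of this paper to determine the regular perturbations. The next
section shows by examples that they can radiate if the rotation or the charge is
absent. In Secs.\ \ref{pnd} and \ref{kn} we recall what is needed on principal
null directions and on the Kerr-Newman space-time. The positive-spin system with
$\Psi_0^{(1)}=0$ is solved in Sec.\ \ref{one}. A family of regular perturbations
is given in Sec.\ \ref{family}, and Secs.\ \ref{killing} and \ref{gauge} prove
that there are no others.

We find that rotation and charge together make the system rigid. The equation
$\Psi_0^{(1)}=0$ removes the other three fields, except for an explicit stationary
part (Theorem 1). The regular perturbations depend on eight real constants, or on
six if there is a cosmological constant (Theorem 2). This extends Wald's
classification to the charged black hole with no hypothesis on the Maxwell field.

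\section{Illustrative example: dipole waves\label{example}}

A Maxwell field of order $\varepsilon$ on the Kerr background changes the metric
only at order $\varepsilon^2$. Every such field is therefore a regular
perturbation.

The Reissner-Nordstr\"om black hole has radiative dipole perturbations
\cite{Moncrief}. The scalars $\Psi_0^{(1)}$ and $\Psi_4^{(1)}$ have spin weights
$\pm2$, and there are no dipole harmonics with these weights. Both scalars vanish,
and by the next section the dipole waves are regular.

In both limits, then, there is an infinite-dimensional space of regular
perturbations, containing waves of every frequency. Neither the rotation nor the
charge can be dropped from the hypotheses below.

\section{Principal null directions\label{pnd}}

The spinor $o^A+z\iota^A$ is principal when
\begin{equation}
\Psi_0+4\Psi_1z+6\Psi_2z^2+4\Psi_3z^3+\Psi_4z^4=0 .
\end{equation}
Let the coefficients be smooth in $\varepsilon$, with only $\Psi_2$ different from
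zero at $\varepsilon=0$. The power sums of the two small roots are contour
integrals over a fixed circle, so they are smooth in $\varepsilon$. These roots
thus satisfy $z^2+b_1z+b_0=0$ with $b_1=\mathcal{O}(\varepsilon)$. Comparison of
the constant terms gives
$b_0=\varepsilon\Psi_0^{(1)}/6\Psi_2+\mathcal{O}(\varepsilon^2)$, and
(\ref{split}) follows. The other pair is treated by exchanging $o^A$ and
$\iota^A$. On our background $\Psi_2\neq0$ on a dense set. Hence, as in \cite{AD},
a perturbation is regular on $\mathcal{U}$ if and only if
\begin{equation}
\Psi_0^{(1)}=\Psi_4^{(1)}=0\quad\text{on }\mathcal{U}.\label{regular}
\end{equation}

\section{The Kerr-Newman black hole\label{kn}}

We use Carter's coordinates \cite{Carter}, with the purely imaginary variable
$x=ia\cos\vartheta$, and write
\begin{gather}
\zeta=r-x,\qquad\bar\zeta=r+x,\qquad\Sigma=\zeta\bar\zeta,\nonumber\\
\omega_1=dt-x^2d\psi,\qquad\omega_2=dt-r^2d\psi .
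\end{gather}
The metric and the Maxwell field are
\begin{gather}
g[\Delta,\Xi]=\frac{\Delta}{\Sigma}\omega_1^2-\frac{\Xi}{\Sigma}\omega_2^2
-\frac{\Sigma}{\Delta}dr^2+\frac{\Sigma}{\Xi}dx^2,\label{metric}\\
F=\operatorname{Re}(e\zeta^{-2}Z_1),\qquad
Z_1=dr\wedge\omega_1-dx\wedge\omega_2,\label{field}
\end{gather}
where
\begin{equation}
\Xi(x)=(x^2+a^2)(1-\tfrac13\Lambda x^2),\qquad
\Delta(r)=\Xi(r)-2Mr+e^2 .
\end{equation}
Throughout we assume $M>0$ and $ae\neq0$. The set $\mathcal{U}$ is any connected,
simply connected open set on which $r$, $\Delta$ and $\Xi$ are positive. A
perturbation is a smooth real solution $(h,F^{(1)})$ on $\mathcal{U}$ of the
linearized Einstein-Maxwell equations, with $\Lambda$ fixed. It is pure gauge if it
equals $(\mathcal{L}_Yg,\mathcal{L}_YF)$ for a vector field $Y$.

With $K(s)=s^2\partial_t+\partial_\psi$, introduce the null vectors
\begin{equation}
R_\pm=\partial_r\pm\frac{K(r)}{\Delta},\qquad
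X_\pm=\partial_x\mp\frac{K(x)}{\Xi}.\label{RX}
\end{equation}
Each $R$ commutes with each $X$, and $\bar X_+=-X_-$. The Kinnersley tetrad is
\begin{equation}
\ell=R_+,\quad n=-\frac{\Delta}{2\Sigma}R_-,\quad
m=\frac{\chi}{\bar\zeta}X_+,\quad\bar m=\frac{\chi}{\zeta}X_-,\qquad
\chi=-i\sqrt{\Xi/2}.
\end{equation}
We use the compacted (GHP) form of the NP equations, as listed in Sec.\ 4.12 of
\cite{PR}, with $\Phi_{ij}=2\Phi_i\bar\Phi_j$. A prime on a function of one
variable denotes the derivative. The nonzero spin coefficients are
\begin{gather}
\rho=-\frac1\zeta,\quad\rho'=\frac{\Delta}{2\Sigma\zeta},\quad
\tau=\frac{\chi}{\Sigma},\quad\tau'=\frac{\chi}{\zeta^2},\nonumber\\
\gamma=\frac{\Delta'}{4\Sigma}-\rho',\quad
\beta=\frac{\chi\Xi'}{4\Xi\bar\zeta},\quad\alpha=-\tau'-\bar\beta,\label{spin}
\end{gather}
and the nonzero field components are
\begin{equation}
\Phi_1=\frac{e}{2\zeta^2},\qquad\Psi_2=-\frac{\mathcal{M}}{\zeta^3},\qquad
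\text{where}\quad\mathcal{M}=M-\frac{e^2}{\bar\zeta}.
\end{equation}
From (\ref{spin}) one reads off
\begin{gather}
\nabla_{R_\pm}R_\pm=\nabla_{X_\pm}X_\pm=0,\nonumber\\
\nabla_{R_+}X_-=\frac{X_--R_+}{\zeta},\qquad
\nabla_{R_+}X_+=\frac{X_++R_+}{\bar\zeta}.\label{conn}
\end{gather}
The map $(t,\psi)\to(-t,-\psi)$, combined with $F\to-F$, is a symmetry of the
background. We call it the reflection. It exchanges the subscripts $\pm$ and the
two principal null directions.

Since $\Phi_1\neq0$, the perturbed tetrad can be chosen such that
$\Phi_0=\Phi_2=0$. This is the phantom gauge of Chandrasekhar. In it, the
first-order parts of $\Psi_0,\Psi_1,\kappa,\sigma$ are gauge invariant, and they
satisfy the positive-spin system (\cite{Chandra}, Ch.\ 11)
\begin{align}
(\tho-4\rho)\Psi_1-(\eth'-\tau')\Psi_0&=-(3\Psi_2-2\Phi_{11})\kappa\nonumber\\
(\eth-4\tau)\Psi_1-(\tho'-\rho')\Psi_0&=-(3\Psi_2+2\Phi_{11})\sigma\nonumber\\
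(\tho-\rho-\bar\rho)\sigma-(\eth-\tau-\bar\tau')\kappa&=\Psi_0\label{system}\\
(\eth'+2\tau'-\bar\tau)\sigma-(\tho'+2\rho'-\bar\rho')\kappa&=2\Psi_1 .\nonumber
\end{align}
The first two are Bianchi identities and the third is a Ricci identity. The last
comes from the commutator $[\tho,\eth]$ acting on $\ln\Phi_1$, with the Maxwell and
Ricci equations. None of them contains $\Lambda$ explicitly.

\section{Perturbations with vanishing $\Psi_0$\label{one}}

In this section we find all smooth solutions of (\ref{system}) with
$\Psi_0^{(1)}=0$. Put
\begin{equation}
\kappa^{(1)}=\frac{\chi}{\zeta}A,\qquad\sigma^{(1)}=\frac{\chi^2}{\Sigma}B,\qquad
\Psi_1^{(1)}=\frac{\chi}{\zeta^4}W,\qquad
G_\pm=3\mathcal{M}\pm\frac{e^2\zeta}{\bar\zeta^2}.\label{ABW}
\end{equation}
Using $\Delta R_-=\Delta R_+-2K(r)$ and $\Xi X_-=\Xi X_++2K(x)$, the system becomes
\begin{gather}
R_+W=G_+A,\qquad X_+W=G_-B,\qquad X_+A=R_+B,\label{three}\\
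\zeta^2E-4\bar\zeta W=0,\label{four}
\end{gather}
where
\begin{equation}
E=\Bigl(\Delta R_++2\Delta'-2K(r)-\frac{6\Delta}{\zeta}\Bigr)A
-\Bigl(\Xi X_++2\Xi'+2K(x)+\frac{6\Xi}{\zeta}\Bigr)B .
\end{equation}

The vector $X_+$ is complex, and one cannot in general integrate along it in the
class of smooth functions. We therefore pass to formal series. Fix a point of
$\mathcal{U}$ with $x_0\neq0$ and $2Mr_0\neq e^2$, and let $V$ be the space of
germs there of smooth functions of $(t,\psi)$. To a function $\varphi$ assign the
series
\begin{equation}
\sum_{j,k\geq0}\frac{(r-r_0)^j(x-x_0)^k}{j!\,k!}\,
\bigl(R_+^jX_+^k\varphi\bigr)\big|_{r_0,x_0}
\end{equation}
with coefficients in $V$. This map turns $R_+$ and $X_+$ into $\partial_r$ and
$\partial_x$. It commutes with $\partial_t$, with $\partial_\psi$ and, by the
Leibniz rule, with multiplication by the coefficients of
(\ref{three}) and (\ref{four}). We solve the equations for the series, denoting
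derivatives by subscripts. A series is called rational if it is a polynomial with
coefficients in $V$ divided by a scalar polynomial.

\textit{The first three equations.} We have $G_+-G_-=2e^2\zeta/\bar\zeta^2$,
$(G_+)_x=4e^2x/\bar\zeta^3$ and $(G_-)_r=4e^2r/\bar\zeta^3$. As $e\neq0$, the
integrability condition for $W$ is
\begin{equation}
\Sigma A_x+2xA-2rB=0.\label{EPD}
\end{equation}
Write $A=U_r$ and $B=U_x$. In the variables $s_1=r^2$ and $s_2=x^2$, this is the
Euler-Poisson-Darboux equation $(s_1-s_2)U_{12}+U_1-U_2=0$. Differentiating once in
each variable, we get $U_{1122}=0$. Thus $A_x/rx$ is a series in $r$ plus a series
in $x$, and we may write $A_x=2rw'(x)-2xp'(r)$. A solution of (\ref{EPD}) with this
value of $A_x=B_r$ is
\begin{equation}
A=\Sigma p'-2r(p-w),\qquad B=\Sigma w'-2x(p-w).\label{AB}
\end{equation}
The difference of two such solutions has $A_x=B_r=0$ and $A/r=B/x$. It is absorbed
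by adding a constant to $p$, so (\ref{AB}) is the general solution. The identities
\begin{equation}
(\Sigma G_-)_r=2rG_+,\qquad(\Sigma G_+)_r+2rG_+=6(2Mr-e^2)
\end{equation}
and their images under $r\leftrightarrow x$ then give
\begin{gather}
W=\Sigma(G_+p+G_-w)+H(r)-L(x),\nonumber\\
H'=-6(2Mr-e^2)p,\qquad L'=-6(2Mx-e^2)w .\label{W}
\end{gather}

\textit{The functions $p$ and $w$ are one and the same polynomial.} Insert
(\ref{AB}) and (\ref{W}) in (\ref{four}). The result is $T_1+T_2=0$, where $T_1$
collects the terms with $p$ and $H$, and $T_2$ those with $w$ and $L$. By
inspection, $T_1$ is a polynomial in $x$ and $T_2$ is a polynomial in $r$. Hence
each is a polynomial in both variables.

Every term of $T_1$ other than $-4\bar\zeta H$ has a factor $\zeta$. Putting $x=r$,
we see that $rH(r)$ is a polynomial. By (\ref{W}), $p$ is rational, with poles at
most at $r=0$ and $r=e^2/2M$. The same holds for $w$. Putting $x=r$ in $T_1+T_2=0$
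now yields $L=H$, and so $w=p$.

If $\Lambda\neq0$, the coefficient of $x^6$ in $T_1$ is $-2\Lambda p$, so $p$ is a
polynomial. If $\Lambda=0$, then $\Delta(0)=a^2+e^2$ and
$\Delta(e^2/2M)=a^2+e^4/4M^2$ are nonzero. A pole of $p$ of order $j$ would give a
pole of order $j+2$ in the term $\zeta^2\Sigma\Delta p''$ of $T_1$, and in no other
term. So $p$ is again a polynomial.

\textit{The degree of $p$.} The exchange $r\leftrightarrow x$ now takes $(A,B,W)$
to $(-B,-A,-W)$. When (\ref{four}) is added to its image, both $W$ and the operators
$K$ cancel. With $Q(s)=\Delta(s)+\Xi(s)$, what remains is
\begin{equation}
Q(r)A_r+\Bigl(2Q'(r)-\frac{6Q(r)}{\zeta}\Bigr)A
=Q(x)B_x+\Bigl(2Q'(x)+\frac{6Q(x)}{\zeta}\Bigr)B .\label{sym}
\end{equation}
The degree $k$ of $Q$ is $2$ or $4$. Let $p$ have the leading term $p_dr^d$, with
$d\geq1$. Take the homogeneous part of (\ref{sym}) of highest degree and put $x=0$.
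The right-hand side vanishes, and $A$ reduces to $(d-2)p_dr^{d+1}$. We obtain
\begin{equation}
(d-2)(d+2k-5)\,p_d=0,
\end{equation}
so that $d\leq2$. The constant and quadratic terms of $p=w$ drop out of (\ref{AB}).
Denoting the linear term by $-fr$, we are left with
\begin{equation}
A=-B=\zeta^2f,\qquad W=\mathcal{M}\zeta^3f .\label{sol}
\end{equation}
There is no additive constant in $W$, because $W$ is odd under the exchange. For
(\ref{sol}), direct substitution gives
\begin{equation}
\zeta^2E-4\bar\zeta W=-2\zeta^4\Sigma\,
\bigl(\partial_tf+\tfrac23\Lambda\zeta f\bigr).\label{last}
\end{equation}
Since $f\in V$ is independent of $r$ and $x$, we have $\partial_tf=\Lambda f=0$.

Returning to smooth functions, define $f=A/\zeta^2$ on $\mathcal{U}$. The series of
$A+B$, $W-\mathcal{M}\zeta^3f$, $R_+f$, $X_+f$, $\partial_tf$ and $\Lambda f$ are
zero, so these functions vanish at the chosen point. Such points are dense.
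Conversely, (\ref{sol}) with $R_+f=X_+f=0$ satisfies (\ref{three}) and
(\ref{last}). We have proved

\medskip\noindent\textbf{Theorem 1} \textit{The smooth solutions of the
positive-spin system with $\Psi_0^{(1)}=0$ on $\mathcal{U}$ are exactly}
\begin{equation}
\kappa^{(1)}=\chi\zeta f,\qquad\sigma^{(1)}=-\frac{\chi^2\zeta}{\bar\zeta}f,\qquad
\Psi_1^{(1)}=-\chi\zeta^2\Psi_2f,\label{thm1}
\end{equation}
\textit{where $R_+f=X_+f=\partial_tf=0$ and $\Lambda f=0$.}
\medskip

For $\Lambda=0$, the conditions say that $f$ is locally a holomorphic function of
$\psi-\int dr/\Delta+\int dx/\Xi$. In particular, a solution of (\ref{system}) of
any nonzero complex frequency is determined by $\Psi_0^{(1)}$ alone. For
$\Lambda\neq0$ this is true of every solution.

The theorem has a geometrical form. The null rotation
$o^A\to o^A+\varepsilon b\,\iota^A$ adds $-(\tho-\rho)b$, $-(\eth-\tau)b$,
$3b\Psi_2$ and $2b\Phi_1$ to the first-order parts of $\kappa$, $\sigma$, $\Psi_1$
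and $\Phi_0$. With $b=\chi\zeta^2f/3$ we reach a tetrad in which
\begin{equation}
\Psi_0^{(1)}=\Psi_1^{(1)}=\kappa^{(1)}=\sigma^{(1)}=0,\qquad
\Phi_0^{(1)}=\tfrac13e\chi f .\label{GS}
\end{equation}
A principal null direction which stays double to first order is therefore geodesic
and shear-free to first order. This is the conclusion of the Goldberg-Sachs theorem,
obtained without assuming that the Maxwell field stays aligned. The function $f$
measures the misalignment.

For a regular perturbation we write $f_+=f$. The reflection supplies a second
function $f_-$, with $R_-f_-=X_-f_-=\partial_tf_-=\Lambda f_-=0$, which gives the
first-order parts of $\kappa'$, $\sigma'$ and $\Psi_3$ in the phantom gauge. In
particular,
\begin{equation}
\Psi_3^{(1)}=-\frac{\chi\Delta\mathcal{M}}{2\zeta^3}f_- .\label{Psi3}
\end{equation}

\section{Type D perturbations\label{family}}

Let $c_1,\dots,c_8$ be real constants, with $c=c_1+ic_2$ required to vanish if
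$\Lambda\neq0$. Consider, to first order in $\varepsilon$, the fields
\begin{align}
g_\varepsilon&=(1+\varepsilon u)^{-2}\,
g[\Delta+\varepsilon\Delta_1,\ \Xi+\varepsilon\Xi_1],\nonumber\\
F_\varepsilon&=F+\frac{\varepsilon}{e}\operatorname{Re}
\Bigl(\frac{cN+ic_4}{\zeta^2}Z_1-\frac{c}{\zeta}Z_2\Bigr),\label{fam}
\end{align}
where
\begin{align}
u&=c_1r+ic_2x+ic_3rx,\nonumber\\
\Delta_1&=2c_1(r^3-3Mr^2)+c_5r^2+c_6r+c_8,\nonumber\\
\Xi_1&=2i(c_2+Mc_3)x^3+c_5x^2+ic_7x+c_8,\label{famdata}\\
N&=(rx+a^2)\zeta+Mx^2-e^2x,\nonumber\\
Z_2&=\Xi\,dr\wedge\omega_2-\Delta\,dx\wedge\omega_1 .\nonumber
\end{align}
The members with $c=0$ are tangent to the Pleba\'nski-Demia\'nski family
\cite{PD}. There $c_3$ is an acceleration, $c_4$ a magnetic charge and $c_7$ a NUT
parameter. For $\Lambda=0$, the constants $c_5,c_6,c_8$ are variations of $M$, $a$
and $e$, combined with a rescaling of the coordinates. The constant $c$ describes a
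uniform electromagnetic field along the axis. Exact type D black holes in such a
field are given by Ovcharenko and Podolsk\'y \cite{OP}, whose metrics are also
conformal to (\ref{metric}). They study the uniqueness of these solutions in the
stationary axisymmetric class \cite{OP2}. We verify (\ref{fam}) directly.

The forms $Z_1$ and $Z_2$ have the same duality, so the Maxwell equations require
only that the complex two-form be closed. A form $f_1Z_1+f_2Z_2$ with coefficients
depending on $r$ and $x$ is closed when
\begin{equation}
(\zeta^2f_1)_r=-\zeta^2(\Xi f_2)_x,\qquad(\zeta^2f_1)_x=-\zeta^2(\Delta f_2)_r .
\end{equation}
For the terms with $c$ these read $N_r=\zeta\Xi'+\Xi$ and
$N_x=\zeta\Delta'-\Delta$, which hold for $\Lambda=0$.

For arbitrary $\Delta(r)$ and $\Xi(x)$, the only curvature components of
(\ref{metric}) are $\Psi_2$, the scalar curvature $(\Xi''-\Delta'')/\Sigma$ (equal
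to $4\Lambda$ on the background), and $\Phi_{11}$ \cite{Carter,PD}. The last is
given by
\begin{equation}
2\Sigma^2\Phi_{11}=\mathcal{Q}[\Delta,\Xi]\equiv
\Delta-r\Delta'-\Xi+x\Xi'+\tfrac14\Sigma(\Delta''+\Xi'').
\end{equation}
By conformal invariance, $g_\varepsilon$ has $\Psi_0=\Psi_1=\Psi_3=\Psi_4=0$. The
conformal factor adds the trace-free part of $\varepsilon\nabla_a\nabla_bu$ to
$\Phi_{ab}$, and multiplies the Maxwell stress tensor by $(1+\varepsilon u)^2$.

By (\ref{conn}), the Einstein equations for $\Phi_{00}$, $\Phi_{22}$ and
$\Phi_{02}$ reduce to $u_{rr}=u_{xx}=0$. Since $Z_2(R_+,X_+)=2\Sigma$, we have
$\Phi_0^{(1)}=-c\chi/e$. The equation for $\Phi_{01}$ is then
\begin{equation}
\frac{\chi}{\bar\zeta}\Bigl(u_{rx}-\frac{u_r+u_x}{\bar\zeta}\Bigr)
=-\frac{c\chi}{\bar\zeta^2},
\end{equation}
which is satisfied. That for $\Phi_{21}$ follows by reflection. The two remaining
equations are
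\begin{gather}
\Delta_1''-\Xi_1''=6\bigl[(\Delta u_r)_r-(\Xi u_x)_x\bigr]+8\Lambda\Sigma u,
\label{trace}\\
\mathcal{Q}[\Delta_1,\Xi_1]-\tfrac12\Sigma\bigl[(\Delta u_r)_r+(\Xi u_x)_x\bigr]
+2(r\Delta u_r-x\Xi u_x)\nonumber\\
=2e^2u+2\operatorname{Re}(cN).\label{Phi11}
\end{gather}
The terms with $c_5,\dots,c_8$ solve the homogeneous equations. Each row of the
following table satisfies (\ref{trace}), the first two for $\Lambda=0$:
\[
\begin{array}{ccc|c}
u&\Delta_1&\Xi_1&\text{left-hand side of (\ref{Phi11})}\\\hline
r&2r^3-6Mr^2&0&2e^2r+2(a^2r-rx^2+Mx^2)\\
x&0&2x^3&2e^2x+2x(r^2-a^2-e^2)\\
rx&0&2Mx^3&2e^2rx
\end{array}
\]
Now $N$ is the sum of the real quantity $a^2r-rx^2+Mx^2$ and the imaginary quantity
$x(r^2-a^2-e^2)$, so (\ref{Phi11}) holds. Hence (\ref{fam}) is a regular
perturbation. Comparison with (\ref{GS}) shows that it has
\begin{equation}
f_+=-3c/e^2 .\label{fc}
\end{equation}

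\section{The perturbed Killing vector\label{killing}}

Theorem 1 leaves two holomorphic functions $f_\pm$ when $\Lambda=0$. Here we show
that only one complex constant survives when both come from the same regular
perturbation.

In this section and the next we work modulo $\varepsilon^2$, in the phantom gauge.
We define $\zeta$ in the perturbed space-time by $\Phi_1=e/2\zeta^2$. The Maxwell
equations are then $\tho\zeta=-\rho\zeta$, $\eth\zeta=-\tau\zeta$ and their primed
versions. Define a complex vector $\xi$ by
\begin{equation}
\xi\cdot\ell=\tho\zeta,\quad\xi\cdot n=-\tho'\zeta,\quad
\xi\cdot m=\eth\zeta,\quad\xi\cdot\bar m=-\eth'\zeta .\label{xi}
\end{equation}
On the background, $\xi=\partial_t$. This is the Killing vector which Hughston and
Sommers \cite{HS} obtain from the Killing spinor. Its perturbation is used for the
Kerr metric in \cite{AAB,AB} and for the Kerr-Newman metric in \cite{XSD,GWL,DS}.

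Let $S_{ab}=\nabla_{(a}\xi_{b)}$. For example,
$S(\ell,\ell)=-\tho(\rho\zeta)-\bar\kappa\tau\zeta+\kappa\tau'\zeta$. The Ricci
identities for $\tho\rho$, $\eth\tau$ and $\tho\tau+\eth\rho$ give
\begin{align}
S(\ell,\ell)&=-\zeta(\eth'-2\tau')\kappa,\qquad
S(m,m)=-\zeta(\tho'-2\rho')\sigma,\nonumber\\
2S(\ell,m)&=-\zeta\bigl[(\tho'-2\rho'+\bar\rho')\kappa
+(\eth'-2\tau'+\bar\tau)\sigma\bigr].\label{S1}
\end{align}
The commutators $[\tho,\tho']$, $[\eth,\eth']$ and $[\tho,\eth']$, acting on
$\zeta$, give
\begin{equation}
S(\ell,n)=S(m,\bar m)=S(\ell,\bar m)=0 .\label{S2}
\end{equation}
The other components follow by priming, under which $\xi$ changes sign. From now on
$S$ stands for the coefficient of $\varepsilon$. With
$v=\operatorname{Im}\xi^{(1)}$, we have
\begin{equation}
2S=\mathcal{L}_{\partial_t}h+\mathcal{L}_{\xi^{(1)}}g,\qquad
2i\nabla_{(a}v_{b)}=S_{ab}-\bar S_{ab}.\label{Sv}
\end{equation}
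The vector $v$ is gauge invariant, because $\operatorname{Im}\xi$ vanishes on the
background. Substituting (\ref{thm1}) in (\ref{S1}) and reflecting, we find
\begin{equation}
S(R_+,R_+)=\tfrac12\zeta X_-(\Xi f_+),\qquad
S(X_-,X_-)=\tfrac12\zeta R_+(\Delta f_-).\label{Sf}
\end{equation}
For the rest of this section let $\Lambda=0$ and $M^2\neq e^2$, and abbreviate
$R=R_+$, $X=X_-$.

\textit{The functions $f_\pm$ are constant.} We take the linearized curvature of
$S$, as is done in \cite{AAB} to derive the Teukolsky-Starobinsky identities in
vacuum. Up to a nonzero factor, $\bar\Psi_0^{(1)}$ equals
\begin{equation}
\mathcal{P}[h]=(R^aR^bX^cX^d+X^aX^bR^cR^d-2R^aX^bR^cX^d)\nabla_a\nabla_bh_{cd}.
\end{equation}
The operator $\mathcal{P}$ is complex linear, commutes with $\partial_t$ and
annihilates every $\mathcal{L}_Yg$. Hence $\mathcal{P}[S]=0$ by (\ref{Sv}). Using
(\ref{conn}) and $S(R,X)=0$, we get
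\[
\mathcal{P}[S]=\zeta X^2\bigl(S(R,R)/\zeta\bigr)+\zeta R^2\bigl(S(X,X)/\zeta\bigr).
\]
Thus
\begin{equation}
X^3(\Xi f_+)+R^3(\Delta f_-)=0.\label{TS}
\end{equation}
For a quadratic $Q(s)$ and a derivation $D$ with $Ds=1$, one has
\[
Q^2D^3(Qf)=(QD)^3f-(Q'^2-2QQ'')\,QDf .
\]
By Theorem 1, $\Xi X$ acts as $2\partial_\psi$ on $f_+$ and its $\psi$-derivatives,
and $\Delta R$ acts in the same way on $f_-$. So (\ref{TS}) reads
$\Delta^2q_++\Xi^2q_-=0$, where
\begin{equation}
q_+=(\partial_\psi^2+a^2)\partial_\psi f_+,\qquad
q_-=(\partial_\psi^2+a^2+e^2-M^2)\partial_\psi f_- .
\end{equation}
The vector $\Delta\partial_r+\Xi\partial_x$ annihilates $q_\pm$. Applying it, we
obtain the second equation $\Delta'\Delta^2q_++\Xi'\Xi^2q_-=0$. Since
$\Delta'\neq\Xi'$ for $x\neq0$, it follows that $q_+=q_-=0$. By reflection, the same
two equations hold with $f_+$ and $f_-$ exchanged. Subtraction gives
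\begin{equation}
(M^2-e^2)\,\partial_\psi f_\pm=0 .
\end{equation}
Together with the conditions of Theorem 1, this makes $f_\pm$ constant.

\textit{If $f_+=0$, then $f_-=0$.} With $f_+=0$, the components (\ref{S1}) vanish.
Writing $v_R=v\cdot R$ and $v_X=v\cdot X$, we get from (\ref{conn}) and
(\ref{S2})--(\ref{Sf})
\begin{equation}
Rv_R=0,\qquad4iXv_X=\zeta\Delta'f_-,\qquad
\zeta(Rv_X+Xv_R)=2(v_X-v_R).\label{veq}
\end{equation}
Two further Bianchi identities take the form
\begin{equation}
\tho\Psi_2=\rho(3\Psi_2+2\Phi_{11}),\qquad
\eth'\Psi_2=\tau'(3\Psi_2-2\Phi_{11})+(\tho-2\rho)\Psi_3 .
\end{equation}
Define $\Theta$ by $e^2/\bar\zeta-\zeta^3\Psi_2=M+\varepsilon\Theta$. By (\ref{xi}),
$\tho(\zeta-\bar\zeta)=2i\varepsilon\,v\cdot\ell$ and
$\eth'(\zeta+\bar\zeta)=-2i\varepsilon\,v\cdot\bar m$. With (\ref{Psi3}), the two
identities become
\begin{equation}
R\Theta=\frac{2ie^2v_R}{\bar\zeta^2},\qquad
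X\Theta=\frac{2ie^2v_X}{\bar\zeta^2}
+\frac{f_-}{2}\,\zeta^2\partial_r\frac{\Delta\mathcal{M}}{\zeta}.
\end{equation}
The condition $[R,X]\Theta=0$, simplified by the last of (\ref{veq}), is
\begin{equation}
4ie^2(xRv_X-rXv_R)=-f_-\zeta\bigl(M\bar\zeta^3-e^2\Delta(-x)\bigr).
\end{equation}
Apply $X^4$. Since $X^3v_X=0$ by (\ref{veq}), the result is
$-ie^2rX^5v_R=6Mf_-$. Now apply $R$ and use $Rv_R=0$. This gives $X^5v_R=0$, and
hence $f_-=0$.

\section{Gauge choices\label{gauge}}

Take any regular perturbation. If $\Lambda\neq0$, then $f_\pm=0$ by Theorem 1. If
$\Lambda=0$ and $M^2\neq e^2$, then $f_+$ is constant. By (\ref{fc}) it is removed
by subtracting a member of (\ref{fam}), and then $f_-$ vanishes as well. In either
case we may assume $\kappa=\sigma=\kappa'=\sigma'=0$. By (\ref{S1}) and (\ref{S2})
we have $S=0$, so $v$ is a Killing vector of the background.

Such a vector preserves $\Phi_{11}$ and $\Psi_2$. It therefore preserves $r$, $x$
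and the fields (\ref{RX}), and is a constant combination of $\partial_t$ and
$\partial_\psi$. For the members of (\ref{fam}) with $c=0$ we have $f_\pm=0$ and
\[
\zeta=(r-x)\Bigl(1-\varepsilon u-\frac{i\varepsilon c_4}{2e^2}\Bigr),\qquad
\xi=\frac{(1+\varepsilon u)^2}{r^2-x^2}\bigl(\zeta_rK(r)+\zeta_xK(x)\bigr),
\]
from which
\begin{equation}
v=-\frac{c_4}{2e^2}\partial_t-c_3\partial_\psi .\label{vc}
\end{equation}
After a second subtraction, then, $\xi$ is a real Killing vector of the perturbed
metric.

It remains to find coordinates in which the metric has the form (\ref{metric}).
This step is a first-order counterpart of the exact integrations in
\cite{Carter,DKM}. In the perturbed space-time, define a real $r$ and an imaginary
$x$ by $\zeta=r-x$, and put $\Sigma=\zeta\bar\zeta$. The reality of $\xi$ means
\begin{equation}
\tho x=\tho'x=0,\qquad\eth r=\eth'r=0 .
\end{equation}
Let $R_+,R_-,X_+,X_-$ now be the multiples of $\ell,n,m,\bar m$ normalized by
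$R_\pm r=X_\pm x=1$. Since $\kappa,\sigma,\kappa',\sigma'$ vanish, the commutator of
an $R$ with an $X$ lies in their span. It annihilates $r$ and $x$, so it is zero.

Define $\hat\Delta=-2\Sigma\,\tho r\,\tho'r$ and
$\hat\Xi=-2\Sigma\,\eth x\,\eth'x$. The GHP commutators give
\[
\eth\tho r=\bar\tau'\tho r,\quad\eth\tho'r=\tau\tho'r,\quad
\tho\eth x=\bar\rho\,\eth x,\quad\tho\eth'x=\rho\,\eth'x .
\]
The Maxwell equations give $\eth\Sigma=-(\tau+\bar\tau')\Sigma$ and
$\tho\Sigma=-(\rho+\bar\rho)\Sigma$. With the primed relations, it follows that
$X_\pm\hat\Delta=R_\pm\hat\Xi=0$. Hence each of
\[
E_1=\tfrac12(R_++R_-),\qquad K_1=\tfrac12\hat\Delta(R_+-R_-)
\]
commutes with each of
\[
E_2=\tfrac12(X_++X_-),\qquad K_2=\tfrac12\hat\Xi(X_--X_+).
\]
Definition (\ref{xi}) becomes $\Sigma\xi=K_1-K_2$. The Killing vector $\xi$
annihilates $r$ and $x$ and preserves the null eigendirections of the Ricci tensor.
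It thus commutes with all these fields. Put
\begin{equation}
\eta=K_1-r^2\xi=K_2-x^2\xi .
\end{equation}
The first expression shows that $\eta$ commutes with $E_2$, and the second that it
commutes with $E_1$.

The frame $(E_1,E_2,\xi,\eta)$ is therefore commuting, and its dual one-forms are
closed. As $\mathcal{U}$ is simply connected, they are the differentials of
coordinates $(r,x,t,\psi)$. These differ from the original ones by terms of order
$\varepsilon$, that is, by a gauge transformation. In the new coordinates,
(\ref{RX}) holds with functions $\hat\Delta(r)$ and $\hat\Xi(x)$. The metric is
$g[\hat\Delta,\hat\Xi]$, and the Maxwell field, having the single component
$\Phi_1=e/2\zeta^2$, is (\ref{field}).

Write $\hat\Delta=\Delta+\varepsilon\Delta_1$ and $\hat\Xi=\Xi+\varepsilon\Xi_1$. The
field equations are (\ref{trace}) and (\ref{Phi11}) with $u=c=0$. The first makes
$\Delta_1$ and $\Xi_1$ polynomials of degree at most two with equal quadratic
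coefficients. The second makes their constant terms equal. These are the terms of
(\ref{famdata}) with $c_5,\dots,c_8$.

Suppose finally that a member of (\ref{fam}) is pure gauge. The invariants
(\ref{fc}) and (\ref{vc}) give $c=c_3=c_4=0$. Then $\Phi_1$ is unperturbed, so the
gauge vector annihilates $r$ and $x$. It cannot change the scalars $\hat\Delta$ and
$\hat\Xi$, whence $c_5=\dots=c_8=0$. This completes the proof of

\medskip\noindent\textbf{Theorem 2} \textit{Let $M>0$ and $ae\neq0$, and let
$M^2\neq e^2$ if $\Lambda=0$. A perturbation on $\mathcal{U}$ is regular, or
equivalently has $\Psi_0^{(1)}=\Psi_4^{(1)}=0$, if and only if it is the sum of a
pure gauge perturbation and a member of (\ref{fam}). The constants $c_j$ are
unique. Modulo gauge, the regular perturbations form a real vector space of
dimension eight for $\Lambda=0$ and six for $\Lambda\neq0$.}
\medskip

A black hole with $\Lambda=0$ has $M^2\geq a^2+e^2>e^2$. The theorem thus covers
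every rotating charged black hole of the family, including the extreme ones.

\section{Conclusions}

The puzzle raised in \cite{PV} has a definite answer for the Kerr-Newman black
hole. If the principal null directions move only at first order, the perturbation
is, up to gauge, stationary and axisymmetric. It need not be a change of the
Pleba\'nski-Demia\'nski parameters, since a uniform field is allowed when
$\Lambda=0$, but that is the only further possibility. Every other perturbation
splits at least one double direction by the law (\ref{split}) on an open set. This
includes all electromagnetic waves, in contrast with the examples of
Sec.\ \ref{example}.

By linearity, the two Weyl scalars $\Psi_0^{(1)}$ and $\Psi_4^{(1)}$ determine both
the metric and the Maxwell perturbation, up to gauge and the constants $c_j$. The
other six fields used in \cite{XSD,GWL,DS} are not needed for uniqueness, and the
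stationary sector is included.

Three questions are left open. We have not shown that $\Psi_0^{(1)}=0$ implies
$\Psi_4^{(1)}=0$; already in vacuum this requires global conditions \cite{Wald}. We
have not decided whether every nonconstant $f$ in Theorem 1 comes from a metric
perturbation. Lastly, for the naked singularities with $\Lambda=0$ and $M^2=e^2$,
the identity (\ref{TS}) admits functions $f_\pm$ proportional to $e^{ia\psi}$ or
$e^{-ia\psi}$, and we do not know whether these give further regular perturbations.

\begin{thebibliography}{99}
\bibitem{NP}E.T. Newman and R. Penrose, J. Math. Phys. \textbf{3}, 566 (1962).

\bibitem{PV}Z. Perj\'es and M. Vas\'uth, \textit{Principal null directions of
perturbed black holes}, gr-qc/0310022 (2003).

\bibitem{CBBP}C. Cherubini, D. Bini, M. Bruni and Z. Perj\'es, Class. Quantum Grav.
\textbf{21}, 4833 (2004).

\bibitem{AD}B. Araneda and G. Dotti, \textit{Petrov type of linearly perturbed type
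D spacetimes}, arXiv:1502.07153 (2015).

\bibitem{Wald}R.M. Wald, J. Math. Phys. \textbf{14}, 1453 (1973).

\bibitem{Chandra}S. Chandrasekhar: \textit{The Mathematical Theory of Black Holes}
(Clarendon Press, 1983).

\bibitem{Hintz}P. Hintz, \textit{Perturbations of Kerr-Newman black holes:
separation and mode stability}, arXiv:2609.33661 (2026).

\bibitem{XSD}Y. Xu, H. Sang and B. Dai, \textit{Closed-upper-half-plane mode
stability for the linearized Einstein-Maxwell equations on subextremal Kerr-Newman
black holes}, preprint (2026), cited as described in \cite{GWL,DS}.

\bibitem{GWL}R.-Z. Guo, B.-Z. Wang and K. Liu, \textit{Growing-mode rigidity for
coupled Kerr-Newman perturbations}, arXiv:2612.18145 (2026).

\bibitem{DS}\'O.J.C. Dias and J.E. Santos, \textit{First-order hidden symmetry and
reconstruction of Kerr-Newman perturbations}, arXiv:2612.45420 (2026).

\bibitem{Moncrief}V. Moncrief, Phys. Rev. \textbf{D12}, 1526 (1975).

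\bibitem{Carter}B. Carter, Commun. Math. Phys. \textbf{10}, 280 (1968).

\bibitem{PR}R. Penrose and W. Rindler: \textit{Spinors and Space-Time}, Vol. 1
(Cambridge University Press, 1984).

\bibitem{PD}J.F. Pleba\'nski and M. Demia\'nski, Ann. Phys. (N.Y.) \textbf{98}, 98
(1976).

\bibitem{OP}H. Ovcharenko and J. Podolsk\'y, \textit{New class of rotating charged
black holes with nonaligned electromagnetic field}, Phys. Rev. D (2025);
\textit{Kerr-Newman and genuine Kerr black holes in the Bertotti-Robinson magnetic
field}, arXiv:2608.21672 (2026).

\bibitem{OP2}H. Ovcharenko and J. Podolsk\'y, \textit{Uniqueness of stationary
axisymmetric type D black holes with non-aligned electromagnetic field},
arXiv:2604.13202 (2026).

\bibitem{HS}L.P. Hughston and P. Sommers, Commun. Math. Phys. \textbf{33}, 129
(1973).

\bibitem{AAB}S. Aksteiner, L. Andersson and T. B\"ackdahl, Phys. Rev. \textbf{D99},
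044043 (2019).

\bibitem{AB}S. Aksteiner and T. B\"ackdahl, \textit{All local gauge invariants for
perturbations of the Kerr spacetime}, arXiv:1803.05341 (2018).

\bibitem{DKM}R. Debever, N. Kamran and R.G. McLenaghan, J. Math. Phys. \textbf{25},
1955 (1984).
\end{thebibliography}
\end{document}
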